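\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\strat}{\mathsf{strat}}
\newcommand{\ito}{\mathsf{ito}}
\newcommand{\dya}{\operatorname{dya}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\form}{f\,\dd g^1\wedge\dd g^2}

\begin{document}

\title[Nonsmooth $2$-forms and the shoelace formula]{It\^o and Stratonovich sums for nonsmooth $2$-forms: a proof by the shoelace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Young integral, Z\"ust integral, It\^o sums, Stratonovich sums.}

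\begin{abstract}
Alberti, Stepanov and Trevisan proved that the It\^o and Stratonovich sums for $\int\form$ over the dyadic partitions of a triangle converge to Z\"ust's integral when the H\"older exponents of $f$, $g^1$, $g^2$ add up to more than $2$. We deduce this theorem from one identity for the change of a Riemann sum under subdivision, which comes from the shoelace formula for area. The proof uses no sewing lemma, no Young integral and no previous construction of the limit. It allows arbitrary tags and gives the optimal error bound, which corrects the one originally stated. The same identity handles general triangulations, domains with irregular boundary, and integrands of the form $F(x,g(x))$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to show, by a short and elementary argument, that the integral
\begin{equation}\label{eq_classical}
\int_T\form=\int_T f\,\det Dg\ \dd x^1\wedge\dd x^2,\qquad g:=(g^1,g^2),
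\end{equation}
over an oriented triangle $T\subset\R^2$ extends from smooth functions to $f\in C^\alpha$, $g^i\in C^{\beta_i}$ with $\alpha+\beta_1+\beta_2>2$, and that the extension is a limit of finite sums involving only point values of $f$ and $g$. The summands are built from
\begin{equation}\label{eq_area}
a_{pqr}:=\tfrac12\det(g_q-g_p,\ g_r-g_p),
\end{equation}
the signed area of the triangle with vertices $g_p:=g(p)$, $g_q$, $g_r$. They are the \emph{It\^o germ} and the \emph{Stratonovich germ} of~\cite{AST},
\begin{equation}\label{eq_germs}
\ito_{pqr}:=f(p)\,a_{pqr},\qquad
\strat_{pqr}:=\frac{f(p)+f(q)+f(r)}{3}\,a_{pqr}.
\end{equation}

\subsection{History}

\subsubsection{Integrals over intervals}
The Riemann--Stieltjes sums for $\int u\,\dd v$ converge when the H\"older exponents of $u$ and $v$ add up to more than $1$. This is due to Young~\cite{Young} and Kondurar~\cite{Kondurar}, and is now usually derived from the sewing lemma~\cite{FdLP,Gubinelli}.

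\subsubsection{Integrals in higher dimensions}
Z\"ust~\cite[Theorem~3.2]{Zust} constructed the integral over boxes by induction on the dimension, and characterized it as the only continuous extension of the classical one. In the plane he sums the terms
\begin{equation}\label{eq_zust}
f(p)\int_{\partial\Delta}g^1\,\dd g^2,\qquad p\in\Delta,
\end{equation}
over small cells $\Delta$, so that each term already contains a Young integral. Stepanov and Trevisan~\cite{ST} carried this out for triangles by means of a two-dimensional sewing lemma.

Alberti, Stepanov and Trevisan~\cite[Theorem~4.4]{AST} then showed that the discrete germs~\eqref{eq_germs} lead to the same integral.\footnote{All references to statements in~\cite{AST} are to the arXiv version.} They estimate the coboundary of $\strat$ using cup products. Next they prove a sewing lemma for alternating germs, in which a triangle is joined to its subdivision by a $3$-chain and a series of side correctors is subtracted. The identification of the limit, its additivity and its vanishing on degenerate triangles rest on~\cite{Zust,ST}.

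Chandra and Singh~\cite{CS} generalized this theorem to all dimensions, within a theory of rough cochains that relies on a simplicial sewing lemma. The integral has also been studied through charges~\cite{B1,B2} and through wavelets and Besov duality~\cite{Jaffard}. For the related distributional Jacobians see~\cite{BN}.

\subsection{Our contribution}
The results are as follows.
\begin{itemize}
\item[(I)] We give a self-contained proof of~\cite[Theorem~4.4]{AST}, which also establishes the existence and the properties of the limit (Theorem~\ref{th_main}). Convergence follows from the identity~\eqref{eq_key} and one geometric series. The function $f$ may be evaluated anywhere in each small triangle, so the It\^o and Stratonovich sums are treated together.
\item[(II)] Our error bound is optimal (Proposition~\ref{prop_sharp}). It has order $2^{n(2-\alpha-\beta_1-\beta_2)}$ at the $n$-th subdivision. The order $2^{n(1-\beta_1-\beta_2)}$ stated in~\cite{AST} agrees with this for $\alpha=1$, but is false for every $\alpha<1$ (Remark~\ref{rem_rate}). The error bound is the only assertion of that theorem which we modify.
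\item[(III)] The same argument gives the extensions considered in~\cite{AST}: to other triangulations, to domains whose boundary has small box dimension, and to $f(x)=F(x,g(x))$. These occupy Sections~\ref{sec_general} and~\ref{sec_F}, and are not needed for~(I).
\end{itemize}

The idea is to subdivide the area $a$ alone, before multiplying by $f$. Subdivision changes $a$ by exactly three terms, one for each side, and the two triangles that share a side receive opposite terms. After multiplication by $f$, the interior of $T$ therefore contributes only through \emph{increments} of $f$, which supply the exponent $\alpha$. No coboundary estimates, $3$-chains or correctors are needed for this.

Some ingredients are borrowed. The degenerate triangles on the sides, and their cancellation in pairs, are used for the whole germ $\strat$ in~\cite[Lemma~A.1]{AST}. The classical shoelace formula~\eqref{eq_shoelace} is noted, in the language of coboundaries, after~\cite[Lemma~3.1]{AST}. Obtaining continuity from a uniform error bound, and the remaining properties by approximation, follows~\cite{Zust}.

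\section{Notation and preliminaries}

\subsection*{Spaces}
For $\theta\in(0,1]$, let $C^\theta$ be the space of functions $u\colon\R^2\to\R$ with
\[
[u]_\theta:=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\theta}<\infty .
\]
Working on all of $\R^2$ costs nothing, since $\inf_y\,(u(y)+[u]_\theta|x-y|^\theta)$ extends a H\"older function from any subset with the same seminorm. We say that $u_k\to u$ \emph{boundedly} if $u_k\to u$ pointwise and $\sup_k[u_k]_\theta<\infty$. By equicontinuity, such convergence is locally uniform. The mollifications of any $u\in C^\theta$ converge to $u$ boundedly.

Throughout, $\alpha,\beta_1,\beta_2\in(0,1]$, $g^i\in C^{\beta_i}$ and, except in Section~\ref{sec_F}, $f\in C^\alpha$. We put
\[
\beta:=\beta_1+\beta_2,\qquad G:=[g^1]_{\beta_1}[g^2]_{\beta_2},\qquad \lambda:=2^{2-\alpha-\beta},
\]
and always assume $\alpha+\beta>2$. Since $\alpha\le1$, we have $2^{1-\beta}\le\lambda<1$.

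\subsection*{Triangles, meshes and Riemann sums}
A \emph{triangle} $\Delta=[pqr]$ is an ordered triple of points of $\R^2$, with convex hull $\conv\Delta$. It is \emph{degenerate} if the points are collinear. Its \emph{sides} are the oriented segments $[pq]$, $[qr]$, $[rp]$. A segment $e$ has length $|e|$ and midpoint $m_e$. A \emph{$k$-chain} is a formal real linear combination of ordered $(k+1)$-tuples of points, and $\partial[pqrs]:=[qrs]-[prs]+[pqs]-[pqr]$.

Let $p',q',r'$ be the midpoints of the sides opposite to $p,q,r$. As in~\cite{AST}, the \emph{dyadic subdivision} $\dya\Delta$ consists of
\[
[p'q'r'],\qquad[pr'q'],\qquad[r'qp'],\qquad[q'p'r].
\]
These triangles have the orientation of $\Delta$ and half its diameter. Their twelve sides are the six halves of the sides of $\Delta$ and three \emph{inner pairs} of opposite segments.

A \emph{mesh} $K$ is a finite list of triangles, some of whose sides are grouped into disjoint pairs of opposite segments $[pq]$, $[qp]$. The other sides are called \emph{free}. Sides are always counted with multiplicity, and a single triangle is a mesh with three free sides. The mesh $\dya K$ is obtained by subdividing every triangle of $K$. Its pairs are the inner pairs and the opposite halves of paired sides of $K$. Hence its free sides are the halves of the free sides of $K$.

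A \emph{Riemann sum} on $K$ is any number of the form
\[
\sigma=\sum_{\Delta\in K}f(x_\Delta)\,a_\Delta,\qquad\text{with \emph{tags} }x_\Delta\in\conv\Delta .
\]
The sum of $\ito_\Delta$ over $K$ is a Riemann sum. So is the sum of $\strat_\Delta$, by the intermediate value theorem. For $K=\dya^nT$ we denote these two sums by $\ito^n_T$ and $\strat^n_T$.

\section{Estimates for one subdivision}

For a segment $e=[pq]$ with midpoint $m$, put $b_e:=a_{pmq}$. Expanding the determinant~\eqref{eq_area} gives
\begin{equation}\label{eq_size}
|a_\Delta|\le G\,(\diam\Delta)^\beta,\qquad |b_e|\le G\,|e|^\beta .
\end{equation}

\begin{lemma}\label{lm_area}
We have $b_{qp}=-b_{pq}$, and for every triangle $\Delta$
\begin{equation}\label{eq_subdiv}
\sum_{\Delta'\in\dya\Delta}a_{\Delta'}=a_\Delta+\sum_{e\text{ side of }\Delta}b_e .
\end{equation}
\end{lemma}

\begin{proof}
Let $c_{pq}:=\frac12\det(g_p,g_q)$. By bilinearity and antisymmetry of the determinant,
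\begin{equation}\label{eq_shoelace}
a_{pqr}=c_{pq}+c_{qr}+c_{rp},\qquad c_{qp}=-c_{pq}.
\end{equation}
Thus $b_{pq}=c_{pm}+c_{mq}-c_{pq}=-b_{qp}$. Now expand the left side of~\eqref{eq_subdiv} by~\eqref{eq_shoelace}. The inner pairs cancel, and each side $[pq]$ of $\Delta$ contributes $c_{pm}+c_{mq}=c_{pq}+b_{pq}$.
\end{proof}

For a mesh $K$, let $\|f\|_{\partial K}$ be the supremum of $|f|$ on its free sides (zero if there are none), and put
\[
E(K):=7G\,[f]_\alpha\sum_{\Delta\in K}(\diam\Delta)^{\alpha+\beta}
+G\,\|f\|_{\partial K}\sum_{e\text{ free}}|e|^\beta .
\]
Passing to $\dya K$ multiplies the first term by $\lambda$ and the second by $2^{1-\beta}$. Therefore
\begin{equation}\label{eq_decay}
E(\dya K)\le\lambda\,E(K).
\end{equation}

\begin{lemma}\label{lm_step}
If $\sigma$ is a Riemann sum on $K$ and $\sigma'$ is a Riemann sum on $\dya K$, then $|\sigma'-\sigma|\le E(K)$.
\end{lemma}

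\begin{proof}
Multiply~\eqref{eq_subdiv} by $f(x_\Delta)$ and sum over $\Delta\in K$. Add and subtract $f(m_e)b_e$ for each side $e$. These terms cancel on paired sides, because $b_{qp}=-b_{pq}$, and we obtain
\begin{equation}\label{eq_key}
\begin{aligned}
\sigma'-\sigma={}&\sum_{\Delta\in K}\ \sum_{\Delta'\in\dya\Delta}\bigl(f(x_{\Delta'})-f(x_\Delta)\bigr)\,a_{\Delta'}\\
&+\sum_{\Delta\in K}\ \sum_{e\text{ side of }\Delta}\bigl(f(x_\Delta)-f(m_e)\bigr)\,b_e
\ +\sum_{e\text{ free}}f(m_e)\,b_e .
\end{aligned}
\end{equation}
Each $\Delta$ contributes $4+3$ terms to the double sums. By~\eqref{eq_size}, each of them has modulus at most $G[f]_\alpha(\diam\Delta)^{\alpha+\beta}$, and each term of the last sum has modulus at most $G\|f\|_{\partial K}|e|^\beta$.
\end{proof}

\section{Summation over dyadic partitions}

We can now prove the main theorem. The functional described in its first sentence is Z\"ust's integral, as characterized in~\cite{Zust,AST}. Its existence is proved here, not assumed.

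\begin{theorem}\label{th_main}
Let $\alpha+\beta_1+\beta_2>2$. For every triangle $T$ there is a unique functional
\[
C^\alpha\times C^{\beta_1}\times C^{\beta_2}\ni(f,g^1,g^2)\longmapsto\int_T\form
\]
that is continuous under bounded convergence and agrees with~\eqref{eq_classical} on smooth functions. It is multilinear, and
\[
\lim_{n\to\infty}\strat^n_T=\lim_{n\to\infty}\ito^n_T=\int_T\form .
\]
More precisely, with $d:=\diam T$ and $C:=7/(1-\lambda)$, every Riemann sum $\sigma_n$ on $\dya^nT$ satisfies
\begin{equation}\label{eq_rate}
\Bigl|\sigma_n-\int_T\form\Bigr|
\le CG\Bigl([f]_\alpha\,d^{\alpha+\beta}\,2^{n(2-\alpha-\beta)}+\|f\|_{\partial T}\,d^{\beta}\,2^{n(1-\beta)}\Bigr).
\end{equation}
Furthermore:
\begin{itemize}
\item[(A)] the integral vanishes if $T$ is degenerate;
\item[(B)] it is continuous in the vertices of $T$, and a permutation of the vertices multiplies it by the sign of the permutation;
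\item[(C)] if $T=\sum_{i=1}^k\Delta_i+N+\partial R$ with triangles $\Delta_i$, a chain $N$ of degenerate triangles and a $3$-chain $R$, then
\[
\int_T\form=\sum_{i=1}^k\int_{\Delta_i}\form .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: convergence.}
Let $K$ be a mesh and let $\sigma_n$ be Riemann sums on $\dya^nK$. By Lemma~\ref{lm_step} and~\eqref{eq_decay}, $|\sigma_{n+1}-\sigma_n|\le\lambda^nE(K)$. So $\sigma_n$ has a limit $I(K)$, and
\begin{equation}\label{eq_mesh}
|\sigma_0-I(K)|\le\frac{E(K)}{1-\lambda}.
\end{equation}
The limit does not depend on the tags, since using one choice for even $n$ and another for odd $n$ also gives a convergent sequence. In particular $I(\dya^nT)=I(T)$, and $I(T)$ is multilinear because $\strat^n_T$ is. The mesh $\dya^nT$ has $4^n$ triangles of diameter $2^{-n}d$ and $3\cdot2^n$ free sides of length at most $2^{-n}d$. Applying~\eqref{eq_mesh} to it gives~\eqref{eq_rate}, with $I(T)$ in place of the integral.

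\emph{Step 2: continuity.}
Let $(f_k,g_k)\to(f,g)$ boundedly, and let the vertices of $T_k$ tend to those of $T$. For fixed $n$, the sum $\strat^n$ is a polynomial in finitely many values of the functions, at points that depend continuously on the vertices. Hence $\strat^n_{T_k}(f_k,g_k)\to\strat^n_T(f,g)$ as $k\to\infty$. The right side of~\eqref{eq_rate} for $(f_k,g_k,T_k)$ tends to zero as $n\to\infty$, uniformly in $k$. So $I(T)$ is jointly continuous in $(f,g,T)$.

\emph{Step 3: smooth functions.}
Let $f$ be continuous and $g\in C^1(\R^2;\R^2)$ continuously differentiable. Let $A_\Delta$ be the signed area of $\Delta$. Taylor's formula gives
\[
a_\Delta=\det Dg(x_\Delta)\,A_\Delta+o(4^{-n}),\qquad\text{uniformly in }\Delta\in\dya^nT .
\]
Thus $\sigma_n$ differs by $o(1)$ from an ordinary Riemann sum for~\eqref{eq_classical}, and converges to that integral. This includes degenerate $T$, for which all $A_\Delta$ vanish.

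\emph{Step 4: conclusion.}
By Steps 2 and 3, $I(T)$ is a continuous extension of~\eqref{eq_classical}, and it is continuous in the vertices. By mollification it is the only such extension. The remaining assertions in (A)--(C) are linear relations among finitely many integrals, so by mollification it suffices to check them for~\eqref{eq_classical}. There (A) and the sign rule are clear. For (C), every smooth $2$-form in the plane is closed, so its integral over $\partial R$ vanishes by Stokes' theorem.
\end{proof}

\begin{remark}\label{rem_zust}
One can also see directly that the sums of~\eqref{eq_zust}, which define the integral in~\cite{ST}, have the same limit. For $f\equiv1$, formula~\eqref{eq_shoelace} reduces the Riemann sum on $\dya^n\Delta$ to the sum over the free sides $[xy]$ of
\[
c_{xy}=\tfrac12(g^1_x+g^1_y)(g^2_y-g^2_x)-\tfrac12\bigl(g^1_yg^2_y-g^1_xg^2_x\bigr).
\]
The last terms telescope, so $\int_\Delta\dd g^1\wedge\dd g^2$ equals the Young integral $\int_{\partial\Delta}g^1\,\dd g^2$. Now apply~\eqref{eq_rate} on $\Delta$ to the function $f-f(p)$, with $n=0$ and tag $p$. It shows that~\eqref{eq_zust} differs from $\int_\Delta\form$ by at most $2CG[f]_\alpha(\diam\Delta)^{\alpha+\beta}$. The sum of these errors over $\dya^nT$ is $O(\lambda^n)$.
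\end{remark}

Both exponents in~\eqref{eq_rate} are attained. The first example below is a single frequency of the series in~\cite[Section~3.2]{Zust}.

\begin{proposition}\label{prop_sharp}
Let $T$ have vertices $(0,0)$, $(1,0)$, $(0,1)$. For each $n$ there are smooth $f,g^1,g^2$, with supremum norms and H\"older seminorms bounded independently of $n$, such that all Riemann sums on $\dya^nT$ vanish, while
\[
\int_T\form=\frac{\pi^2}{2}\,2^{n(2-\alpha-\beta)}.
\]
There are also such functions with $f\equiv1$ and integral $\pi\,2^{n(1-\beta)}$.
\end{proposition}

\begin{proof}
Put $\nu:=2^n$ and
\[
f(x):=\nu^{-\alpha}\sin(2\pi\nu x^1)\sin(2\pi\nu x^2),\qquad
g^i(x):=\nu^{-\beta_i}\cos(2\pi\nu x^i).
\]
The seminorms do not depend on $n$, since $[\nu^{-\theta}u(\nu\,\cdot)]_\theta=[u]_\theta$. The vertices of $\dya^nT$ lie in $\nu^{-1}\Z^2$, where $g$ is constant, so every $a_\Delta$ vanishes. On the other hand,
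\[
f\det Dg=4\pi^2\nu^{2-\alpha-\beta}\sin^2(2\pi\nu x^1)\sin^2(2\pi\nu x^2).
\]
The product of squared sines has integral $1/4$ over the unit square, and hence $1/8$ over $T$, by the symmetry $x\mapsto(1,1)-x$.

For the second claim keep $g^1$ and take $g^2(x):=\nu^{-\beta_2}\sin(2\pi\nu(x^1+x^2))$. Again $g$ is constant on $\nu^{-1}\Z^2$. The integral equals $\int_{\partial T}g^1\,\dd g^2$. The horizontal side contributes $\pi\nu^{1-\beta}$ to it, and the other two sides contribute zero.
\end{proof}

\begin{remark}\label{rem_rate}
In~\cite[Theorem~4.4]{AST} the error of both sums is stated to be at most
\begin{equation}\label{eq_printed}
C'\bigl(\|f\|_\infty+[f]_\alpha\bigr)\,G\,d^\beta\,2^{n(1-\beta)}.
\end{equation}
For $\alpha<1$ this cannot hold, since the error in the first example exceeds it by a factor of order $2^{n(1-\alpha)}$. For $\alpha=1$ it follows from~\eqref{eq_rate} with $C'=C\max\{1,d\}$. The constant is thus uniform on a bounded domain, which is what the proof in~\cite{AST} assumes. Some dependence on $d$ is necessary: on the dilated triangle $2^nT$, the functions of the first example with $\nu=1$ give an error of order $4^n$, whereas $d^\beta2^{n(1-\beta)}$ has order $2^n$.

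Both terms of~\eqref{eq_rate} do appear in the intermediate estimates of~\cite[Lemma~4.1]{AST}. The slip is at the end of the proof of~\cite[Lemma~A.1]{AST}, where the term that decays more slowly is absorbed into the other one. It does not affect convergence.
\end{remark}

\section{General triangulations and domains}\label{sec_general}

Estimate~\eqref{eq_mesh} was proved for every mesh, and by construction
\[
I(K)=\sum_{\Delta\in K}\int_\Delta\form .
\]
If $K$ is a coherently oriented triangulation of a polygonal region, then $I(K)$ depends only on the oriented region. Indeed, this is true for smooth functions, and therefore in general by mollification. Pairing the common sides of adjacent triangles, we read off from~\eqref{eq_mesh} the following counterpart of~\cite[Theorem~5.1]{AST}.

\begin{corollary}
Let $K$ be an edge-to-edge triangulation of a nondegenerate triangle $T$, oriented as $T$. Every Riemann sum $\sigma$ on $K$ satisfies
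\[
\Bigl|\sigma-\int_T\form\Bigr|\le CG\Bigl([f]_\alpha\sum_{\Delta\in K}(\diam\Delta)^{\alpha+\beta}+\|f\|_{\partial T}\sum_{e}|e|^\beta\Bigr),
\]
where $e$ runs over the sides of $K$ that lie on the boundary of $T$.
\end{corollary}

Next we recover~\cite[Theorem~6.2]{AST}. Let $\Omega\subset\R^2$ be bounded and open. Select the closed squares of the grid $2^{-k}\Z^2$ whose interiors lie in $\Omega$. Cut each of them into two positively oriented triangles, and pair the common sides. Call the resulting mesh $K_k$.

\begin{corollary}
If the upper box-counting dimension of $\partial\Omega$ is less than $\beta$, then
\[
\int_\Omega\form:=\lim_{k\to\infty}I(K_k)
\]
exists, is multilinear, and is continuous under bounded convergence. Arbitrary Riemann sums on $K_k$ have the same limit.
\end{corollary}

\begin{proof}
For some $s<\beta$, only $O(2^{ks})$ squares of the $k$-th grid meet $\partial\Omega$. Call them boundary squares. A square that meets $\overline\Omega$ and is not selected is a boundary square, by connectedness. Hence every free side of $K_k$ is a side of a boundary square, and every triangle of $K_{k+1}$ not covered by $K_k$ lies in one.

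It follows that $I(K_{k+1})-I(K_k)$ is a sum of $O(2^{ks})$ integrals over triangles of diameter at most $2^{-k}$. Each is $O(2^{-k\beta})$, by~\eqref{eq_size} and~\eqref{eq_rate} with $n=0$. So $I(K_k)$ converges, uniformly along any boundedly convergent sequence of functions, and the limit inherits multilinearity and continuity. Finally, $E(K_k)=O(\lambda^k+2^{k(s-\beta)})$, so~\eqref{eq_mesh} gives the last claim.
\end{proof}

\section{Stratonovich sums for more irregular forms}\label{sec_F}

We conclude with~\cite[Theorem~7.1]{AST}. Let $\gamma\in(0,1]$, and let $F\colon\R^2\times\R^2\to\R$ be differentiable in its second variable. Assume that on each bounded set there is a constant $L$ with
\[
|F(x,y)-F(x',y)|\le L|x-x'|^\alpha,\qquad
|\nabla_yF(x,y)-\nabla_yF(x,y')|\le L|y-y'|^\gamma .
\]

\begin{theorem}
Let $f(x):=F(x,g(x))$ and $\mu:=\min\{\alpha,(1+\gamma)\beta_1,(1+\gamma)\beta_2\}$. If $\mu+\beta>2$, then $\strat^n_T$ converges for every triangle $T$. The limit is continuous under bounded convergence of $g$, equals~\eqref{eq_classical} for smooth $g$, and has the properties \textup{(A)--(C)}.
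\end{theorem}

\begin{proof}
For a continuously differentiable $\varphi\colon\R^2\to\R$, define the weighted areas
\[
a_{pqr}(\varphi):=\int_{[g_pg_qg_r]}\varphi\ \dd y^1\wedge\dd y^2,\qquad
b_{pq}(\varphi):=a_{pmq}(\varphi),\quad m=\frac{p+q}{2}.
\]
By Green's formula they satisfy~\eqref{eq_shoelace} with $c_{pq}:=\int_{[g_pg_q]}\Phi\,\dd y^2$, where $\Phi(y):=\int_0^{y^1}\varphi(t,y^2)\,dt$. Hence they satisfy Lemma~\ref{lm_area}. Inside $\conv T$ they also satisfy~\eqref{eq_size}, with $G$ multiplied by the supremum of $|\varphi|$ on the convex hull $H$ of $g(\conv T)$.

In~\eqref{eq_key}, replace every product $f(x)a_\Delta$ by $a_\Delta(F(x,\cdot))$ and every product $f(x)b_e$ by $b_e(F(x,\cdot))$. The proof of Lemma~\ref{lm_step} is unchanged, except that $[f]_\alpha$ and $\|f\|_{\partial K}$ become $L$ and $\sup|F|$, both taken on $\conv T\times H$. Therefore
\[
\tau_n:=\sum_{[pqr]\in\dya^nT}a_{pqr}\bigl(F(p,\cdot)\bigr)
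\]
converges, with error $O(\lambda^n)$.

Fix $\Delta=[pqr]\in\dya^nT$, and let $\ell$ be the first order Taylor polynomial of $F(p,\cdot)$ at $g_p$. Then $F(p,\cdot)-\ell=O(2^{-n\mu})$ on $\conv[g_pg_qg_r]$, and $f(v)-\ell(g_v)=O(2^{-n\mu})$ for $v=p,q,r$. The mean of an affine function over a triangle is its mean over the vertices, so
\[
a_\Delta(\ell)=\tfrac13\bigl(\ell(g_p)+\ell(g_q)+\ell(g_r)\bigr)\,a_\Delta .
\]
By~\eqref{eq_size} we get $\strat_\Delta-a_\Delta(F(p,\cdot))=O(2^{-n(\mu+\beta)})$. Summing over $\Delta$ gives $\strat^n_T-\tau_n=O(2^{n(2-\mu-\beta)})$, and so $\strat^n_T$ converges.

All these bounds are uniform when the vertices of $T$ stay bounded and $g$ runs through a boundedly convergent sequence. Since $F$ is continuous, Steps 2--4 of the proof of Theorem~\ref{th_main} give the remaining claims. In Step 4 the coefficient $f\det Dg$ is now only continuous for smooth $g$, but the classical relations extend to it by uniform approximation.
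\end{proof}

\begin{thebibliography}{99}

\bibitem{AST}
G.~Alberti, E.~Stepanov and D.~Trevisan,
\emph{Integration of nonsmooth $2$-forms: from Young to It\^o and Stratonovich},
J. Funct. Anal. \textbf{286} (2024), 110212; arXiv:1912.08796.

\bibitem{B1}
P.~Bouafia,
\emph{Young integration with respect to H\"older charges},
arXiv:2401.15423.

\bibitem{B2}
P.~Bouafia,
\emph{On the exterior product of H\"older differential forms},
arXiv:2403.17600.

\bibitem{BN}
H.~Brezis and H.-M.~Nguyen,
\emph{The Jacobian determinant revisited},
Invent. Math. \textbf{185} (2011), 17--54.

\bibitem{CS}
A.~Chandra and H.~Singh,
\emph{Rough geometric integration},
arXiv:2405.16615.

\bibitem{FdLP}
D.~Feyel and A.~de La Pradelle,
\emph{Curvilinear integrals along enriched paths},
Electron. J. Probab. \textbf{11} (2006), 860--892.

\bibitem{Gubinelli}
M.~Gubinelli,
\emph{Controlling rough paths},
J. Funct. Anal. \textbf{216} (2004), 86--140.

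\bibitem{Jaffard}
T.~Jaffard,
\emph{H\"older regularity of distributional volume forms},
arXiv:2510.20427.

\bibitem{Kondurar}
V.~Kondurar,
\emph{Sur l'int\'egrale de Stieltjes},
Mat. Sbornik \textbf{2(44)} (1937), 361--366.

\bibitem{ST}
E.~Stepanov and D.~Trevisan,
\emph{Towards geometric integration of rough differential forms},
J. Geom. Anal. \textbf{31} (2021), 2766--2828; arXiv:2001.06446.

\bibitem{Young}
L.~C.~Young,
\emph{An inequality of the H\"older type, connected with Stieltjes integration},
Acta Math. \textbf{67} (1936), 251--282.

\bibitem{Zust}
R.~Z\"ust,
\emph{Integration of H\"older forms and currents in snowflake spaces},
Calc. Var. Partial Differential Equations \textbf{40} (2011), 99--124; arXiv:0811.1237.

\end{thebibliography}

\end{document}
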